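\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\CC}{{\mathbb{C}}}


\begin{document}

\title[A short proof of generic identifiability]{A short proof of generic identifiability\\ for $3$-tensors of small rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Chiantini and Ottaviani on the
uniqueness of the decomposition of a general tensor of small rank. For tensors
of type $(a,b,c)$, with $2\le a\le b\le c$, the proof covers all ranks
$k\le\lfloor a/2\rfloor\lfloor b/2\rfloor$, a range which contains theirs.
We exhibit one isolated decomposition in type $(a,b,c-1)$, and we observe that
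one more slice turns finiteness into uniqueness. No tangent spaces and no
induction are needed. Besides linear algebra, we use only the theorem on the
dimension of fibers and Chevalley's theorem on constructible sets.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of main results}

Fix complex vector spaces $A,B,C$ and call $a,b,c$ their dimensions. The
{\it rank} of $t\in A\otimes B\otimes C$ is the least $k$ for which one can write
$$t=\sum_{i=1}^k u_i\otimes v_i\otimes w_i,\qquad u_i\in A,\ v_i\in B,\ w_i\in C.$$
The decomposition is {\it unique} if $t$ determines the $k$ summands up to their
order. The sums of $k$ tensors of rank one have an irreducible Zariski closure
$S_k$. We say that {\it the general tensor of rank $k$ has a unique
decomposition}, or that {\it $k$-identifiability} holds, if all the tensors in
some non-empty open subset of $S_k$ have rank $k$ and a unique decomposition.

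Our purpose is to give a short, self-contained proof of the main result of
\cite{CO}.

\begin{Thm}[{\cite[Theorem 1.1]{CO}}]\label{main}
Assume $2\le a\le b\le c$, and put $\alpha=\lfloor\log_2a\rfloor$,
$\beta=\lfloor\log_2b\rfloor$. Then $k$-identifiability holds in
$A\otimes B\otimes C$ for every $k\le 2^{\alpha+\beta-2}$.
\end{Thm}

The hypothesis $a\ge2$ is tacit in the statement of \cite{CO}. It is needed,
since a matrix of rank at least two has infinitely many decompositions.

Powers of $2$ play no role in our argument, which gives the following.

\begin{Thm}\label{main2}
Let $m,n$ be positive integers such that
$$2m\le a,\qquad 2n\le b,\qquad m+n\le c.$$
Then $k$-identifiability holds in $A\otimes B\otimes C$ for every $k\le mn$.
\end{Thm}

When $2\le a\le b\le c$, one may take $m=\lfloor a/2\rfloor$ and
$n=\lfloor b/2\rfloor$. The resulting bound equals that of Theorem \ref{main}
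when $a,b$ are powers of $2$. It is almost four times larger when $a,b$ lie just
below large powers of $2$.

\subsection{Historical remarks}

Kruskal's criterion \cite{K} gives identifiability in a range which is linear in
the dimensions. Jiang and Sidiropoulos \cite{JS} and De Lathauwer \cite{Lat}
treat the case $k\le c$ by means of $2\times2$ minors. Definition \ref{wedge} is
their condition, and Lemma \ref{span} is their argument, in a form which does
not require $k\le c$.

The proof in \cite{CO} starts from Terracini's Lemma and studies the points at
which a span of tangent spaces touches the Segre variety. It introduces a notion
of weak defectivity with four parameters, and runs several inductions in which
one vector space at a time is halved. The idea of splitting a factor and
distributing the points among the summands comes from \cite{BCS} and \cite{AOP}.
We borrow this idea too, but we split only once.

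The closest precedent for our use of the last slice is the work of Strassen
\cite[Corollary 3.7]{S}, extended by Bocci, Chiantini and Ottaviani
\cite[Section 6]{BCO}. In \cite{BCO} the vectors $w_i$ are specialized to a
hyperplane of $C$, a generalized trisecant lemma is applied in the remaining
slice, and the tangency criterion of \cite{CO} gives the conclusion. A
specialization of this kind also requires that the span of the tangent spaces
keeps its dimension, which is a non-defectivity statement for secant varieties.
The bound obtained there is
$$k\le \frac{abc}{a+b+c-2}-c .$$
For large cubic tensors it is better than ours, but it does not contain Theorem
\ref{main}. For instance, it misses the top rank of that theorem for the type
$(8,8,8)$ and for all the types $(4,2^\beta,2^\beta)$.

More recently, Casarotti and Mella \cite{CM} and Massarenti and Mella \cite{MM}
have deduced $k$-identifiability from the non-defectivity of the $(k+1)$-th
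secant variety, for wide classes of varieties. Their results are often much
sharper than Theorem \ref{main}. They rest on the geometry of contact loci, and
the non-defectivity has to be proved separately.

Finally, the principle that a few additional general data select one among
finitely many solutions is familiar in matrix completion \cite{PBN} and in
algebraic compressed sensing \cite{BGMV}. Our contribution is to apply it to a
slice of a tensor, and to obtain the finiteness by a direct comparison of two
decompositions. No result of the papers just mentioned is assumed in the proof.

\subsection{Outline of the proof}

Think of $t$ as a list of $c$ matrices in $A\otimes B$, its slices. A
decomposition provides $k$ matrices $u_i\otimes v_i$ whose span $L$ contains all
the slices (see \cite{BBCC} for this classical point of view). In our range, $L$
determines the decomposition. Suppose that the first $c-1$ slices leave only
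finitely many candidates for $L$. The last slice is a general element of the
true $L$, so it lies in none of the other candidates, and uniqueness follows.

To get finiteness, one isolated decomposition is enough. We split $A$ into $m$
summands of dimension at least $2$, and we put at most $n$ of the vectors $u_i$
in each summand. A projection shows that any nearby decomposition of the same
tensor respects the splitting. Within one summand the $w_i$ are independent, and
so the matrices $u_i\otimes v_i$ are recovered by contraction.

\subsection{Outline of the paper}

Section \ref{prel} fixes the notation and shows that $L$ determines the
decomposition. Section \ref{slice} contains the passage from finiteness to
uniqueness. The isolated decomposition is constructed in Section \ref{pfs},
where both theorems are proved.

\section{Preliminaries on decompositions}\label{prel}

We always use the Zariski topology. We need two standard facts, for which we
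refer to \cite[Chapter I, \S 8]{Mu}.

\begin{itemize}
\item[(F1)] {\it Dimension of fibers.} Let $f\colon Z\to Z'$ be a morphism of
varieties, with $Z$ irreducible. If some fiber of $f$ has an isolated point,
then $f^{-1}(f(z))$ is finite for all $z$ in a non-empty open subset of $Z$.
\item[(F2)] {\it Chevalley's theorem.} The image of a constructible set under a
morphism is constructible. A dense constructible subset of an irreducible
variety contains a non-empty open set.
\end{itemize}

Let $Y_C$ be the irreducible variety of tensors of rank exactly one in
$A\otimes B\otimes C$. Fix $k\ge1$ and consider the sum map
$$\sigma\colon Y_C^k\to A\otimes B\otimes C,\qquad
x=(x_1,\dots,x_k)\mapsto x_1+\dots+x_k .$$
The points of $\sigma^{-1}(t)$ will be called the {\it expressions} of $t$. For
$x,x'\in Y_C^k$ we write $x_i=u_i\otimes v_i\otimes w_i$ and
$x'_i=u'_i\otimes v'_i\otimes w'_i$, and we put
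$$L(x)=\langle u_1\otimes v_1,\dots,u_k\otimes v_k\rangle\subset A\otimes B .$$

\begin{Rmk}\label{rank}
If $\sigma^{-1}(t)$ is finite and non-empty, then $t$ has rank exactly $k$.
Indeed $t\ne0$, for otherwise an expression could be rescaled. Moreover, a
shorter sum would give infinitely many expressions, by breaking one summand into
proportional pieces.
\end{Rmk}

\begin{Def}\label{wedge}
We call $x\in Y_C^k$ {\it wedge independent} if the tensors
$$(u_i\wedge u_j)\otimes(v_i\wedge v_j)\in\Lambda^2A\otimes\Lambda^2B,
\qquad 1\le i<j\le k,$$
are linearly independent.
\end{Def}

This is an open condition on $x$, and it does not involve the vectors $w_i$.

\begin{Lem}\label{span}
Let $x,x'$ be two expressions of the same tensor. If $x$ is wedge independent
and $L(x)\subset L(x')$, then $x'$ is a reordering of $x$.
\end{Lem}

\begin{proof}
By the Cauchy--Binet formula, the $2\times2$ minors of the matrix
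$M=\sum\lambda_i\,u_i\otimes v_i$ are the coordinates of
$$\sum_{i<j}\lambda_i\lambda_j\,(u_i\wedge u_j)\otimes(v_i\wedge v_j).$$
So, if $M$ has rank at most one, then at most one $\lambda_i$ is non-zero. It
follows that the $u_i\otimes v_i$ are independent, and that their multiples are
the only matrices of rank one in $L(x)$.

As $\dim L(x)=k$, we have $L(x')=L(x)$, and the $u'_i\otimes v'_i$ form a basis
of this space. After reordering $x'$ and moving scalars into the $w'_i$, we get
$u'_i\otimes v'_i=u_i\otimes v_i$ for all $i$. Then
$\sum u_i\otimes v_i\otimes(w_i-w'_i)=0$, so $w'_i=w_i$ for all $i$.
\end{proof}

\section{The additional slice}\label{slice}

Write $C=H\oplus\langle e\rangle$, where $H$ is a hyperplane. We use the notation
of the previous section also for $A\otimes B\otimes H$. In particular, the
expressions of a tensor of this smaller space are taken in $Y_H^k$.

\begin{Prop}\label{criterion}
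Assume that some point of $Y_H^k$ is wedge independent, and is isolated among
the expressions of its sum. Then $k$-identifiability holds in
$A\otimes B\otimes C$.
\end{Prop}

\begin{proof}
By (F1), there is a dense open set of points $x\in Y_H^k$ such that $x$ is wedge
independent and $t_0=\sigma(x)$ has finitely many expressions $y^1,\dots,y^N$.
Fix such a point $x$, with its vectors $u_i,v_i,w_i$. For $\lambda\in\CC^k$ put
$M_\lambda=\sum\lambda_i\,u_i\otimes v_i$ and
\begin{equation}\label{lift}
t_\lambda=t_0+M_\lambda\otimes e=\sum_{i=1}^k u_i\otimes v_i\otimes(w_i+\lambda_ie).
\end{equation}
The matrix $M_\lambda$ runs through $L(x)$. Hence, for $\lambda$ outside a
finite union of proper subspaces of $\CC^k$, we have
\begin{equation}\label{choice}
M_\lambda\in L(y^s)\ \Longrightarrow\ L(x)\subset L(y^s)\qquad(s=1,\dots,N).
\end{equation}

Take such a $\lambda$, and let $x'\in Y_C^k$ be any expression of $t_\lambda$.
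Project its third factors to $H$, along $e$. The projected summands add up to
$t_0$, and none of them is zero, because $t_0$ has rank $k$ by Remark
\ref{rank}. So they form one of the $y^s$, and $L(x')=L(y^s)$. Comparing the
coefficients of $e$, we find $M_\lambda\in L(x')$. Thus $L(x)\subset L(x')$, by
\eqref{choice}. The expression \eqref{lift} has the same $u_i,v_i$ as $x$, so
Lemma \ref{span} shows that $x'$ is a reordering of it.

Let $G\subset S_k$ be the set of tensors with exactly one expression, up to
order. A polynomial which vanishes on $G$ vanishes at $t_\lambda$ for general
$\lambda$, hence for all $\lambda$. This holds for all $x$ in a dense open set,
so the polynomial vanishes on $S_k$. Thus $G$ is dense in $S_k$. It is also
constructible, since it is obtained from $\sigma(Y_C^k)$ by removing the image
of the locally closed set
$$\{(z,z')\in Y_C^k\times Y_C^k:\ \sigma(z)=\sigma(z'),\
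z'\text{ is not a reordering of }z\}.$$
By (F2), $G$ contains a non-empty open subset of $S_k$. Its elements have rank
$k$, by Remark \ref{rank}.
\end{proof}

\begin{Ex}
Two examples of \cite[Section 5]{CO}, not used below, illustrate the
Proposition. A general tensor of type $(4,4,4)$ and rank $6$ has two
decompositions. Wedge independence holds generically in this case \cite{Lat},
and a fifth slice removes the ambiguity. On the other hand, a general tensor of
type $(3,3,c)$ and rank $5$ has six decompositions for every $c\ge6$. Here wedge
independence fails, since it asks for ten independent vectors in a space of
dimension nine.
\end{Ex}

\section{Proof of Theorems \ref{main} and \ref{main2}}\label{pfs}

It remains to find one point to which Proposition \ref{criterion} applies.

\begin{Prop}\label{isolated}
Let $m,n\ge1$. Assume $a\ge2m$, $b\ge2n$, $\dim H\ge m+n-1$ and $k\le mn$. Then
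there is a wedge independent point $x\in Y_H^k$ which is isolated among the
expressions of its sum.
\end{Prop}

\begin{proof}
{\it Choice of the point.} Split $A=A_1\oplus\dots\oplus A_m$ with
$\dim A_p\ge2$, and call $\pi_p\colon A\to A_p$ the projections. Divide
$\{1,\dots,k\}$ into disjoint, possibly empty, sets $I_1,\dots,I_m$ with at most
$n$ elements each. Given vectors $v_i\in B$ and $w_i\in H$, put
$$V_p=\langle v_i: i\in I_p\rangle,\qquad W_p=\langle w_i: i\in I_p\rangle .$$
We choose non-zero vectors $u_i,v_i,w_i$ so that, for all $p,q$:
\begin{itemize}
\item[(i)] the $u_i$ with $i\in I_p$ lie in $A_p$, and no two of them are
proportional;
\item[(ii)] the $v_i$ with $i\in I_p\cup I_q$ are independent;
\item[(iii)] $\dim V_p=\dim W_p=|I_p|$, and the classes of the $v_j\otimes w_j$
with $j\notin I_p$ are independent in $(B/V_p)\otimes(H/W_p)$.
\end{itemize}
Condition (i) can be met because $\dim A_p\ge2$, and (ii) holds for general
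$v_i$ because $b\ge2n$.

For a fixed $p$, condition (iii) is open. Indeed, once $V_p$ and $W_p$ have
dimension $|I_p|$, the space $V_p\otimes H+B\otimes W_p$ has constant dimension,
and we ask that adding the $v_j\otimes w_j$ raises this dimension by $k-|I_p|$.
The condition can also be met. There are at most $n(m-1)$ indices $j\notin I_p$,
while
$$\dim B/V_p\ge n,\qquad \dim H/W_p\ge m-1,$$
so we may take the classes of the $v_j\otimes w_j$ to be distinct elements of a
product basis. Hence general vectors $v_i,w_i$ satisfy (ii) and (iii) for all
$p,q$ at once. Let $x\in Y_H^k$ be given by $x_i=u_i\otimes v_i\otimes w_i$.

\smallskip
{\it The point is wedge independent.} Since
$\Lambda^2A=\bigoplus_{p\le q}A_p\wedge A_q$, a linear relation among the tensors
$(u_i\wedge u_j)\otimes(v_i\wedge v_j)$ splits into relations each of which
involves only indices in one set $I_p\cup I_q$. For these indices the
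$v_i\wedge v_j$, $i<j$, are independent by (ii), and $u_i\wedge u_j\ne0$ by (i).
So the relation is trivial.

\smallskip
{\it The point is isolated.} For $x'\in Y_H^k$ put
$W'_p=\langle w'_i:i\in I_p\rangle$. Let $U$ be the set of those $x'$ such that,
for every $p$, we have $\dim W'_p=|I_p|$ and the classes of the
$v'_j\otimes w'_j$ with $j\notin I_p$ are independent in
$$(B/V_p)\otimes(H/W'_p).$$
Notice that the first quotient comes from $x$ and the second from $x'$. The set
$U$ is open, for the same reason as above, and it contains $x$ by (iii).

Take $x'\in U$ with $\sigma(x')=\sigma(x)$. Applying $\pi_p$ to the first factor,
we get
\begin{equation}\label{block}
\sum_{i\in I_p}u_i\otimes v_i\otimes w_i=\sum_{j=1}^k\pi_p(u'_j)\otimes v'_j\otimes w'_j .
\end{equation}
Reduce the second factor modulo $V_p$ and the third modulo $W'_p$. The first
reduction kills the left side, and the second kills the terms with $j\in I_p$ on
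the right. By the definition of $U$, what remains forces $\pi_p(u'_j)=0$ for all
$j\notin I_p$.

This holds for every $p$, so $u'_i\in A_p$ whenever $i\in I_p$, and
\eqref{block} becomes
$$\sum_{i\in I_p}u_i\otimes v_i\otimes w_i=\sum_{i\in I_p}u'_i\otimes v'_i\otimes w'_i .$$
The $w_i$ on the left are independent. Contracting with linear forms dual to
them, we find $u_i\otimes v_i\in L(x')$ for all $i\in I_p$. Hence
$L(x)\subset L(x')$, and $x'$ is a reordering of $x$ by Lemma \ref{span}. So the
fiber of $\sigma$ through $x$ meets $U$ in a finite set, and $x$ is isolated in
it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
A hyperplane $H\subset C$ has dimension $c-1\ge m+n-1$. So Proposition
\ref{isolated} provides the point required by Proposition \ref{criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $m=2^{\alpha-1}$ and $n=2^{\beta-1}$ in Theorem \ref{main2}. Then $2m\le a$,
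$2n\le b$ and $m+n\le(a+b)/2\le c$, while $mn=2^{\alpha+\beta-2}$.
\end{proof}

\begin{Rmk}
Since we never differentiate, the characteristic of the ground field plays no
role. Both theorems hold, with the same proof, over any algebraically closed
field.
\end{Rmk}

\end{document}
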